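\documentclass{article}

\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{model}[theorem]{Model}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pow}{\mathrm{Pow}}

\begin{document}

\title{A Short Proof That Data Splitting Is Inadmissible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fithian, Sun and Taylor showed that data splitting gives inadmissible selective tests in exponential families. Their proof rests on the complete class theorem of Matthes and Truax. We give a direct proof that uses only conditional expectation and the convexity of the exponential function. It writes down a competing test with the same type I error and strictly greater power at {\em every} alternative. We also show that the original statement is false in one degenerate discrete case, which its proof overlooks, and we prove it in all other cases.
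\end{abstract}

\section{Introduction}\label{sec:intro}

An analyst who splits her data uses one part, $Y_1$, to choose a hypothesis and the other part, $Y_2$, to test it. The resulting test is valid conditionally on her choice, but it ignores whatever $Y_1$ still has to say. \citet[Theorem~9]{fst} proved that in exponential families this omission makes the test inadmissible, provided that enough variability remains in the first sample. That theorem is the basis of their case for {\em data carving}, and it is the subject of this article.

Their argument is by contradiction. A complete class theorem says what admissible tests look like, and the data-splitting test is shown to look different. The work of finding a better test is thus done inside the complete class theorem. In a small example we can do that work by hand.

\begin{example}[Four Outcomes]\label{ex:four}
Suppose that, after selection, the pair $(Y_1,Y_2)\in\{0,2\}\times\{0,1\}$ has probability $e^{\theta T}/Z(\theta)$, where $T=Y_1+Y_2$. To keep the arithmetic simple, we test $\theta=0$ at level $1/2$ by rejecting when $Y_2=0$. As $T$ runs through $0,1,2,3$, this test rejects, accepts, rejects and accepts.

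Now remove the rejection at $T=2$, and instead reject with probability $1/2$ at each of $T=1$ and $T=3$. The power function changes by
\[
\frac{\tfrac12 e^{\theta}+\tfrac12 e^{3\theta}-e^{2\theta}}{Z(\theta)}
\;=\;\frac{e^{\theta}(e^{\theta}-1)^2}{2Z(\theta)},
\]
which is zero under the null and positive everywhere else.
\end{example}

The general proof follows the same rule:
\begin{center}
When a rejection lies between two acceptances, spread it outward.
\end{center}
With continuous data and nuisance parameters, there are infinitely many such triples, and we must treat them all at once while keeping the result a measurable function with values in $[0,1]$. We do so by drawing the triple at random and taking conditional expectations.

\subsection{Outline}

Section~\ref{sec:problem} sets up the problem and reviews earlier work. Section~\ref{sec:main} contains the whole proof. Lemma~\ref{lem:spread} and Case~1 of the proof of Theorem~\ref{thm:main} replace the original argument together with the complete class theorem it cites. Two further short cases deal with ties, which the original argument does not treat, and Example~\ref{ex:counter} shows that the theorem can fail in the one case that remains. Section~\ref{sec:comp} describes how to carry out the improved test, and Section~\ref{sec:discussion} concludes.

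\section{The Problem of Admissibility After Selection}\label{sec:problem}

\subsection{Data-Splitting Tests}

We work in the setting of \citet[Section~3.2]{fst}.

\begin{model}[Two Samples from an Exponential Family]\label{mod:split}
The samples $Y_1$ and $Y_2$ are independent, with densities
\[
\exp\{\theta T_i(y)+\zeta'U_i(y)-\kappa_i(\theta,\zeta)\}\,f_{0,i}(y),\qquad i=1,2,
\]
where $\theta$ is real and $(\theta,\zeta)$ ranges over an open set $\Theta\subseteq\R^p$. The selection event $A=\{Y_1\in A_1\}$ has positive probability.
\end{model}

We test $H_0:\theta=\theta_0$ against $H_1:\theta\neq\theta_0$. A test is a measurable function $\phi$ with values in $[0,1]$, and its selective power is
\[
\pow_\phi(\theta,\zeta)=\E_{\theta,\zeta}[\phi(Y_1,Y_2)\mid A].
\]
It has level $\alpha$ if $\pow_\phi\leq\alpha$ on $H_0$. A level-$\alpha$ test is {\em inadmissible} if another level-$\alpha$ test has at least as much power throughout $H_1$, and more somewhere in $H_1$. We will obtain a stronger conclusion. Call $\psi$ a {\em strict improvement} of $\phi$ if
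\[
\pow_\psi=\pow_\phi\ \text{ on } H_0
\qquad\text{and}\qquad
\pow_\psi>\pow_\phi\ \text{ at every point of } H_1.
\]

A {\em data-splitting test} depends on $Y_2$ alone. As in the original, we take it to be a function of $(T_2,U_2)$; by sufficiency, this loses nothing. Only the sufficient statistics will matter, so from now on $Y_i$ stands for $(T_i,U_i)$. We put $Y=(Y_1,Y_2)$, $T=T_1+T_2$ and $U=U_1+U_2$, and we write $\phi(Y)=\phi(Y_2)$ for a data-splitting test.

Fix a null point $(\theta_0,\zeta_0)\in\Theta$, and let $P$ be the law of $Y$ given $A$ at that point. Under $P$ the two samples are still independent. At any other point of $\Theta$, the law of $Y$ given $A$ has density
\begin{equation}\label{eq:lr}
L(y)=c(\theta,\zeta)\,e^{(\zeta-\zeta_0)'U(y)}\,e^{(\theta-\theta_0)T(y)}
\end{equation}
with respect to $P$, where $c(\theta,\zeta)>0$. Below, $\P$ and $\E$ without subscripts refer to $Y\sim P$, so conditioning on $A$ is built in.

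\subsection{The Cutoff Gap and Ties}\label{sec:gap}

Let $Y_i^*=(T_i^*,U_i)$ and $Y_i^{**}=(T_i^{**},U_i)$ be copies of $Y_i$, with all three conditionally i.i.d.\ given $U_i$. The variables with $i=1$ are independent of those with $i=2$. The {\em cutoff gap} of a data-splitting test is
\begin{equation}\label{eq:gap}
g^*(\phi)=\sup\big\{g\geq0:\ \P\big(|T_2-T_2^*|<g,\ \phi(Y_2)>0,\ \phi(Y_2^*)<1\big)=0\big\}.
\end{equation}
Theorem~9 of \citet{fst} asserts that $\phi$ is inadmissible whenever
\begin{equation}\label{eq:hyp}
\P\big(|T_1-T_1^*|>g^*(\phi)\big)>0.
\end{equation}
Changing the parameter multiplies each of the laws involved by a positive density. Hence neither \eqref{eq:gap} nor \eqref{eq:hyp} depends on our choice of $(\theta_0,\zeta_0)$.

The event in \eqref{eq:gap} allows the tie $T_2=T_2^*$, which matters if $\phi$ randomizes at an atom. Ties almost never affect the conclusion, but there is one exception. We call the problem {\em degenerate} if all three of the following hold:
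\begin{enumerate}[(D1)]
\item The test randomizes at an atom:
$\P\big(T_2=T_2^*,\ 0<\phi(Y_2)<1\big)>0$.
\item Given $U_1$ and $A$, the statistic $T_1$ takes at most two values:
$\P(T_1,T_1^*,T_1^{**}\text{ distinct})=0$.
\item If the test randomizes at some value of $T_2$, it rejects with certainty at all other values (for the same $U_2$):
$\P\big(T_2\neq T_2^*,\ 0<\phi(Y_2)<1,\ \phi(Y_2^*)<1\big)=0$.
\end{enumerate}
In particular, the problem is not degenerate if $\phi$ is non-randomized, if $T_2$ is continuous given $U_2$, or if $T_1$ can take three values given $U_1$ and $A$.

\subsection{Prior Work on Inadmissibility}\label{sec:prior}

Data splitting goes back at least to \citet{cox}; see \citet{neufeld} for a recent review of its place in selective inference. The only earlier proof of the present theorem that we know is that of \citet{fst}. It invokes Theorem~3.1 of \citet{matthes}, which extends work of \citet{birnbaum}: every test is matched or beaten by one whose acceptance region is convex in $T$ for each value of $U$. Completeness of $(T,U)$ then shows that admissible tests have this form almost surely. Finally, four sums built from $T_1,T_1^*,T_2,T_2^*$ show that the Rao--Blackwellized data-splitting test does not. We take the conditional copies from that proof, and we use three of its four sums. We use neither the complete class theorem nor completeness.

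The convexity step in Example~\ref{ex:four} is classical. It is the simplest instance of the sign-change arguments of \citet{karlin}, and it is a mean-preserving spread in the sense of \citet{rothschild}. \citet{cohen} use the shape of acceptance sections to prove a multiple testing procedure inadmissible. The thesis of \citet{alrawwash}, of which we have seen only the abstract, constructs tests that dominate a given test violating convexity or monotonicity. We therefore claim no novelty for the idea of spreading rejections. Our contribution is to carry it out through a coupling, which makes the theorem elementary.

Other inadmissibility results for data splitting address different questions. \citet{jacobovic} studies Moran's test, in which the first sample chooses the direction of a one-sided test. \citet{goeman} study familywise error control over a whole universe of hypotheses.

\section{Inadmissibility in Exponential Families}\label{sec:main}

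\subsection{Spreading a Rejection}

The following lemma applies to any test, whether or not it splits the data.

\begin{lemma}[Three Points]\label{lem:spread}
Let $X,X',X''$ be random variables, each with law $P$, such that $U(X)=U(X')=U(X'')$. Suppose that the event
\[
B=\big\{T(X)\text{ lies strictly between }T(X')\text{ and }T(X''),\ \ \phi(X)>0,\ \ \phi(X')<1,\ \ \phi(X'')<1\big\}
\]
has positive probability. Then $\phi$ has a strict improvement.
\end{lemma}

\begin{proof}
On $B$, write $T(X)=(1-\lambda)T(X')+\lambda T(X'')$ with $0<\lambda<1$; elsewhere set $\lambda=0$. Let
\[
W=\tfrac12\,\1_B\;\phi(X)\,\big(1-\phi(X')\big)\big(1-\phi(X'')\big),
\]
which is positive exactly on $B$, and define
\begin{equation}\label{eq:psi}
\psi(y)=\phi(y)-\E[W\mid X=y]+\E[(1-\lambda)W\mid X'=y]+\E[\lambda W\mid X''=y].
\end{equation}
The first conditional expectation can be taken in $[0,\phi(y)]$, and each of the other two in $[0,(1-\phi(y))/2]$. So $\psi$ is a test. Multiplying \eqref{eq:psi} by $L(y)$ and integrating against $P$, the common law of $X,X',X''$, gives
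\[
\pow_\psi(\theta,\zeta)-\pow_\phi(\theta,\zeta)
=\E\Big[W\,\big\{(1-\lambda)L(X')+\lambda L(X'')-L(X)\big\}\Big].
\]
The three points share the same value of $U$. By \eqref{eq:lr}, the term in braces is therefore zero if $\theta=\theta_0$. If $\theta\neq\theta_0$, it is positive on $B$, because $t\mapsto e^{(\theta-\theta_0)t}$ is strictly convex.
\end{proof}

\subsection{Application to Data Splitting}

Replacing $Y_1$ or $Y_2$ by a conditional copy changes neither the law of $Y$ nor the value of $U$. Any three pairs formed in this way are thus candidates for Lemma~\ref{lem:spread}, and we need only check that $\P(B)>0$.

\begin{theorem}[Inadmissibility of Data Splitting]\label{thm:main}
In Model~\ref{mod:split}, let $\phi$ be a level-$\alpha$ data-splitting test with
\[
\P\big(|T_1-T_1^*|>g^*(\phi)\big)>0.
\]
Unless the problem is degenerate, $\phi$ has a strict improvement, and so is inadmissible.
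\end{theorem}

\begin{proof}
{\em Case 1: (D1) fails.} Choose $\delta>g^*(\phi)$ with $\P(|T_1-T_1^*|>\delta)>0$. By \eqref{eq:gap}, and since ties are ruled out,
\[
\P\big(0<|T_2-T_2^*|<\delta,\ \phi(Y_2)>0,\ \phi(Y_2^*)<1\big)>0.
\]
The difference $T_1^*-T_1$ is symmetric and independent of $(Y_2,Y_2^*)$. Hence, with positive probability, this event occurs while $T_1^*-T_1$ has the same sign as $T_2-T_2^*$ and a larger absolute value. Then $T_1+T_2$ lies strictly between $T_1+T_2^*$ and $T_1^*+T_2^*$, so the lemma applies to
\[
X=(Y_1,Y_2),\qquad X'=(Y_1,Y_2^*),\qquad X''=(Y_1^*,Y_2^*).
\]

{\em Case 2: (D1) holds and (D2) fails.} By exchangeability and independence, with positive probability $T_1^*<T_1<T_1^{**}$ and $0<\phi(Y_2)<1$. The lemma applies to
\[
X=(Y_1,Y_2),\qquad X'=(Y_1^*,Y_2),\qquad X''=(Y_1^{**},Y_2).
\]

{\em Case 3: (D3) fails.} The difference $T_1^*-T_1$ is symmetric, independent of $(Y_2,Y_2^*)$, and not almost surely zero. Hence, with positive probability, the event in (D3) occurs while $T_1^*-T_1$ and $T_2^*-T_2$ have strictly opposite signs. The lemma applies to
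\[
X=(Y_1,Y_2),\qquad X'=(Y_1^*,Y_2),\qquad X''=(Y_1,Y_2^*). \qedhere
\]
\end{proof}

Case~1 also shows that if the gap is defined with $0<|T_2-T_2^*|<g$ in \eqref{eq:gap}, then the theorem holds with no exception at all. With the original definition and $g^*(\phi)=0$, we obtain the following.

\begin{corollary}
In a non-degenerate problem, a data-splitting test with zero cutoff gap has a strict improvement unless $T_1$ is almost surely a function of $U_1$ on $A$.
\end{corollary}

The proof in \citet{fst} assumes without loss of generality that the event in \eqref{eq:gap} can occur with $T_2^*>T_2$. That step is not available when the event occurs only through ties. The next example shows that no other argument can fill the gap: some exception to the original statement is necessary.

\begin{example}[An Admissible Data-Splitting Test]\label{ex:counter}
Consider three independent Bernoulli trials with success probability $q$, and let $\theta$ be the log odds. The first two trials form $Y_1$, the third is $Y_2$, and $A$ is the event that the first trial succeeds. We test $q=0.01$ using $\phi(1)=1$ and $\phi(0)=4/99$, which has size exactly $\alpha=0.05$. Since $\phi$ randomizes at an atom, $g^*(\phi)=0$. Since $T_1$ is not constant on $A$, condition \eqref{eq:hyp} holds.

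Let $\psi$ be a level-$\alpha$ test with at least as much power as $\phi$ on $H_1$. Given $A$, two trials remain random, so $d(q)=\pow_\psi-\pow_\phi$ is a polynomial in $q$ of degree at most two. It is nonnegative for $q\neq0.01$ and nonpositive at $q=0.01$. Thus $d(q)=b\,(q-0.01)^2$ with $b\geq0$. But $\pow_\phi\to1$ as $q\to1$, which forces $b=0$. Hence $\phi$ is admissible.
\end{example}

Even in a degenerate problem, Lemma~\ref{lem:spread} settles the question for every test that uses its full level, because it has a converse.

\begin{proposition}[Three Points Are Necessary]\label{prop:converse}
Suppose that $\pow_\phi=\alpha$ throughout $H_0$ and that $\phi$ is inadmissible. Then the hypothesis of Lemma~\ref{lem:spread} holds when $X,X',X''$ are conditionally independent copies of $Y$ given $U$.
\end{proposition}

This is essentially the classical optimality argument of \citet{lehmann}. It plays no part in Theorem~\ref{thm:main}, and we prove it in Appendix~\ref{sec:converse}.

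\section{Computations}\label{sec:comp}

For a non-randomized data-splitting test, the improvement \eqref{eq:psi} from Case~1 can be carried out with one simulated copy of each sample. Having observed $Y$, draw $T_1^*$ from the null law of $T_1$ given $U_1$ and $A$. Independently, draw $T_2^*$ from the null law of $T_2$ given $U_2$. Neither law involves $\zeta$. Set
\[
\lambda=\frac{T_2-T_2^*}{T_1^*-T_1},
\]
with $\lambda=0$ if the denominator vanishes. Keep the decision $\phi(Y_2)$ unless $\phi(Y_2^*)\neq\phi(Y_2)$ and $0<|\lambda|<1$. In that event, reverse the decision with the following probability:
\begin{center}
\begin{tabular}{l|cc}
 & $-1<\lambda<0$ & $0<\lambda<1$\\
\hline
$\phi$ rejects & $0$ & $1/2$\\
$\phi$ accepts & $(1+\lambda)/2$ & $\lambda/2$
\end{tabular}
\end{center}
The first row is the term $\E[W\mid X=y]$ in \eqref{eq:psi}. For the second row, exchanging $Y_2$ with $Y_2^*$ turns $X'$ into $Y$ and $\lambda$ into $-\lambda$, while exchanging both samples with their copies turns $X''$ into $Y$ and preserves $\lambda$. Both exchanges preserve the joint law.

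\begin{example}[Two Gaussians]
Let $Y_1,Y_2$ be independent $N(\mu,1)$ variables with $A=\{Y_1>3\}$, as in \citet[Example~3]{fst}, and test $\mu=0$ by rejecting when $|Y_2|>1.96$. Here $T_1^*$ is a standard Gaussian truncated to $(3,\infty)$, and $T_2^*$ is a standard Gaussian. The rule above leaves the size unchanged and raises the power at every $\mu\neq0$.
\end{example}

\section{Discussion}\label{sec:discussion}

A data-splitting test makes the same decision whatever the value of $T_1$. If $T_1$ can vary by more than the distance between a rejection and an acceptance, the two decisions interleave along the axis of $T_1+T_2$. Since the likelihood ratio is convex along that axis, power can then be gained at no cost in size.

Our improved test is designed to make this visible, and we do not claim that it is itself admissible. For practical use, the most powerful unbiased selective tests of \citet{fst} remain the natural choice when they can be computed.

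\begin{thebibliography}{99}

\bibitem[Al-Rawwash(1986)]{alrawwash}
H.~M. Al-Rawwash.
\newblock {\em Improving Inadmissible Hypothesis Testing Procedures in Exponential Family Statistical Models}.
\newblock PhD thesis, University of Illinois at Urbana-Champaign, 1986.

\bibitem[Birnbaum(1955)]{birnbaum}
A.~Birnbaum.
\newblock Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests.
\newblock {\em Annals of Mathematical Statistics}, 26:21--36, 1955.

\bibitem[Cohen and Sackrowitz(2005)]{cohen}
A.~Cohen and H.~B. Sackrowitz.
\newblock Characterization of Bayes procedures for multiple endpoint problems and inadmissibility of the step-up procedure.
\newblock {\em Annals of Statistics}, 33:145--158, 2005.

\bibitem[Cox(1975)]{cox}
D.~R. Cox.
\newblock A note on data-splitting for the evaluation of significance levels.
\newblock {\em Biometrika}, 62:441--444, 1975.

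\bibitem[Fithian et~al.(2014)]{fst}
W.~Fithian, D.~L. Sun, and J.~Taylor.
\newblock Optimal inference after model selection.
\newblock arXiv:1410.2597, 2014. Numbering follows the revised version.

\bibitem[Goeman and Solari(2024)]{goeman}
J.~J. Goeman and A.~Solari.
\newblock On selection and conditioning in multiple testing and selective inference.
\newblock {\em Biometrika}, 111:393--416, 2024.

\bibitem[Jacobovic(2021)]{jacobovic}
R.~Jacobovic.
\newblock Simple sufficient condition for inadmissibility of Moran's single-split test.
\newblock arXiv:2103.11205, 2021.

\bibitem[Karlin(1957)]{karlin}
S.~Karlin.
\newblock P\'olya type distributions, II.
\newblock {\em Annals of Mathematical Statistics}, 28:281--308, 1957.

\bibitem[Lehmann and Scheff\'e(1955)]{lehmann}
E.~L. Lehmann and H.~Scheff\'e.
\newblock Completeness, similar regions, and unbiased estimation: Part II.
\newblock {\em Sankhy\=a}, 15:219--236, 1955.

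\bibitem[Matthes and Truax(1967)]{matthes}
T.~K. Matthes and D.~R. Truax.
\newblock Tests of composite hypotheses for the multivariate exponential family.
\newblock {\em Annals of Mathematical Statistics}, 38:681--697, 1967.

\bibitem[Neufeld et~al.(2026)]{neufeld}
A.~Neufeld, R.~Perry, and D.~Witten.
\newblock Inference conditional on selection: a review.
\newblock arXiv:2604.09779, 2026.

\bibitem[Rothschild and Stiglitz(1970)]{rothschild}
M.~Rothschild and J.~E. Stiglitz.
\newblock Increasing risk: I. A definition.
\newblock {\em Journal of Economic Theory}, 2:225--243, 1970.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:converse}}\label{sec:converse}

\begin{proof}
Let $\psi$ be a level-$\alpha$ test that dominates $\phi$. By sufficiency we may take it to be a function of $Y$. Put $h=\psi-\phi$. The function
\[
G(\theta,\zeta)=\E\big[h(Y)\,e^{(\theta-\theta_0)T+(\zeta-\zeta_0)'U}\big]
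\]
is smooth on $\Theta$ and has the same sign as $\pow_\psi-\pow_\phi$. It is nonnegative on $H_1$ and nonpositive on $H_0$, so both $G$ and $\partial G/\partial\theta$ vanish on $H_0$. Uniqueness of Laplace transforms, applied in $\zeta$, gives
\[
\E[h\mid U]=\E[hT\mid U]=0\quad\text{almost surely.}
\]
Choose an alternative at which $G>0$, and let $f(t)=e^{(\theta-\theta_0)t}$. For a set of values $u$ of positive probability, the two identities hold and $0<\E[hf(T)\mid U=u]<\infty$.

Fix such a $u$. Weight the conditional law of $Y$ by the positive and negative parts of $h$, which have the same nonzero integral, and normalize. Let $\mu_+$ and $\mu_-$ be the resulting laws of $T$. They have the same mean, and
\begin{equation}\label{eq:strict}
\int f\,d\mu_+>\int f\,d\mu_-.
\end{equation}
By Jensen's inequality, $\mu_+$ is not a point mass. Let $(a,b)$ be the interior of the convex hull of its support; this interval contains the common mean.

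Suppose that $\mu_-$ gives no mass to $(a,b)$. It must then have mass on both sides of this interval, so $a$ and $b$ are finite. Let $\ell$ be the affine function that agrees with $f$ at $a$ and $b$. Since $f\leq\ell$ on $[a,b]$ and $f\geq\ell$ outside $(a,b)$,
\[
\int f\,d\mu_+\leq\int\ell\,d\mu_+=\int\ell\,d\mu_-\leq\int f\,d\mu_-,
\]
contradicting \eqref{eq:strict}.

So $\mu_-$ gives positive mass to $(a,b)$, while $\mu_+$ has mass on both sides of every point of $(a,b)$. Three independent draws given $U=u$ therefore satisfy
\[
T(X')<T(X)<T(X''),\qquad h(X)<0,\qquad h(X')>0,\qquad h(X'')>0
\]
with positive probability. Finally, $h<0$ implies $\phi>0$, and $h>0$ implies $\phi<1$. Integrating over $u$ gives $\P(B)>0$.
\end{proof}

\end{document}
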